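\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\ha{\mathcal{A}}
\def\hb{\mathcal{B}}
\def\hht{\mathcal{T}}

\begin{document}
\title{\bf\Large The maximum diversity of intersecting families\\ for all $n\geq 4k$, and slightly beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diversity of a family $\hf\subset\binom{[n]}{k}$ is the least number of members avoiding a point. Frankl and Wang conjectured that for $n>4k$ an intersecting family has diversity at most $\binom{n-3}{k-2}$, and Zhang recently confirmed this for $n\geq 6000$. We prove the conjecture in full, for all $n\geq 4k$, and determine the extremal families. We also show that $4$ is not the optimal constant: for large $n$ it is enough that $n\geq 3.98k$. Both results rest on a spectral inequality, free of error terms, that relates the degrees of an intersecting family to those of its upper shadows.
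\end{abstract}

\section{Introduction}

A family $\hf\subset\binom{[n]}{k}$ is {\it intersecting} if no two of its members are disjoint. Two families are {\it cross-intersecting} if each member of one meets each member of the other. Write
\[
\hf(i)=\{F\setminus\{i\}\colon i\in F\in\hf\},\qquad \hf(\bar i)=\{F\in\hf\colon i\notin F\}.
\]
By the Erd\H{o}s--Ko--Rado Theorem \cite{ekr}, for $n\geq 2k$ no intersecting family is larger than a full star. The distance from $\hf$ to the nearest star is its {\it diversity} $\gamma(\hf)=\min_i|\hf(\bar i)|$, and Katona asked how large it can be. The natural candidates are, for a $3$-set $X$,
\[
\hht(X)=\Big\{F\in\tbinom{[n]}{k}\colon |F\cap X|\geq 2\Big\},\qquad
\widetilde{\hht}(X)=\Big\{F\in\tbinom{[n]}{k}\colon |F\cap X|=2\Big\}.
\]
For $n\geq 3k$ both have diversity $\binom{n-3}{k-2}$.

Lemons and Palmer \cite{LP} proved that this is the maximum for $n>6k^3$. Frankl \cite{F17} reduced the condition to $n\geq 6k^2$ and conjectured that $n>3k$ suffices. Counterexamples of Huang \cite{Huang} and Kupavskii \cite{Ku} show that the constant cannot be smaller than $2+\sqrt3$. The first linear range is due to Kupavskii \cite{Ku}. It was improved to $n>72k$ by Frankl \cite{F20} and to $n>36k$ by Frankl and Wang \cite{FW}. Frankl and Wang later reached $n>10k$, and they conjectured that $n>4k$ is enough (see \cite{Z} for both). The best result so far is the following.

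\begin{thm}[Zhang \cite{Z}]\label{thm-Z}
If $n\geq 4k$, $n\geq 6000$ and $\hf\subset\binom{[n]}{k}$ is intersecting, then $\gamma(\hf)\leq\binom{n-3}{k-2}$.
\end{thm}

Zhang also found the extremal families in this range. Our first result settles the conjecture of Frankl and Wang completely.

\begin{thm}\label{thm-main1}
Let $k\geq2$, $n\geq 4k$ and let $\hf\subset\binom{[n]}{k}$ be intersecting. Then
\begin{equation}\label{main}
\gamma(\hf)\leq\binom{n-3}{k-2},
\end{equation}
with equality if and only if $\widetilde{\hht}(X)\subset\hf\subset\hht(X)$ for some $3$-set $X$.
\end{thm}

The second goes past the conjectured range.

\begin{thm}\label{thm-main2}
There is an absolute constant $n_0$ such that the conclusion of Theorem \ref{thm-main1} holds whenever $n\geq 3.98k$ and $n\geq n_0$.
\end{thm}

Together they give an absolute constant $c<4$ such that \eqref{main} holds for all $k\geq2$ and all $n\geq ck$. We do not reach $2+\sqrt3$; see Section \ref{sec-end}.

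The plan of the proof is Zhang's. One follows the upper shadows of $\hf$ to the middle layer and shows by eigenvalues that they grow too fast. From \cite{Z} we also take the bound on sections in Lemma \ref{lem-pair}, the estimate in Lemma \ref{lem-pack}, the use of comparison curves, and the idea of pairing the first layer with later ones. The main new tool is Theorem \ref{thm-two}. It replaces the two separate spectral estimates of \cite{Z} by one inequality that has no error terms and is efficient at every distance between the layers. The weighted summation in Section \ref{sec-proof} is new as well.

We close the introduction with the notation and the known results that we need. For $P\subset Q$ let $\hf(P,Q)=\{F\setminus Q\colon F\in\hf,\ F\cap Q=P\}$. The {\it upper shadow} of $\hf$ in layer $t$ consists of the $t$-sets containing a member of $\hf$. The Kruskal--Katona Theorem \cite{Kr,Ka} is used in two forms, of which the second is known as Hilton's Lemma.

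\begin{thm}\label{thm-KK}
{\rm(i)} Let $i\leq a\leq b\leq m$. If $\ha\subset\binom{[m]}{a}$ and $|\ha|\geq\binom{m-i}{a-i}$, then the upper shadow of $\ha$ in layer $b$ has at least $\binom{m-i}{b-i}$ members.

{\rm(ii)} Let $m\geq a+b$. If $\ha\subset\binom{[m]}{a}$ and $\hb\subset\binom{[m]}{b}$ are cross-intersecting, then so are the lexicographic initial segments of the same sizes.
\end{thm}

\begin{thm}[Frankl and Kupavskii \cite{FK}]\label{thm-FK}
Let $m\geq 2a\geq6$ and let $\ha,\hb\subset\binom{[m]}{a}$ be cross-intersecting. Suppose that both have more than
\[
\binom{m-1}{a-1}-\binom{m-4}{a-1}+\binom{m-4}{a-3}=3\binom{m-3}{a-2}+\binom{m-3}{a-3}
\]
members. Then there is a point $i$ with $|\ha(\bar i)|,|\hb(\bar i)|<\binom{m-4}{a-3}$.
\end{thm}

\section{Comparing two layers}\label{sec-two}

In this section the ground set is $[N]$. We shall take both $N=n$ and $N=n-1$ later. For a layer $t$ put
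\[
\eta=\frac1{N-2},\quad x=x_t=(t-1)\eta,\quad q=1-x,\quad
L_t=\frac{t(t-1)}{(N-1)(N-2)},\quad g_t=\frac{x-\eta}{q}.
\]
For a non-empty $\hg_t\subset\binom{[N]}{t}$ define the densities
\[
\beta_t=|\hg_t|\Big/\tbinom Nt,\qquad \beta_t(i)=|\hg_t(i)|\Big/\tbinom{N-1}{t-1},\qquad
\beta_t(\bar i)=|\hg_t(\bar i)|\Big/\tbinom{N-1}{t}.
\]
Let $y_t\in\mathbb R^N$ have coordinates $y_t(i)=1-\beta_t(\bar i)/\beta_t$. They sum to zero. Finally, set
\[
w_t=\frac{\beta_t}{L_t},\qquad Z_t=\frac{1/w_t+1-2x}{q+\eta},\qquad \theta_t=(1+2\eta)g_tZ_t .
\]

\begin{thm}\label{thm-two}
Let $3\leq r<t\leq N/2$. Suppose that $\hg_r,\hg_t$ are non-empty intersecting families and that $\hg_t$ contains the upper shadow of $\hg_r$. Then for every real $\lambda$,
\begin{equation}\label{two}
(2\lambda-1)\theta_t-\lambda^2\theta_r\leq\lambda^2(g_t-g_r)|y_r|^2-g_t|y_t-\lambda y_r|^2 .
\end{equation}
\end{thm}

\begin{proof}
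Give each layer the uniform probability measure. We use the standard orthogonal decomposition of the functions on layer $t$ into levels $j=0,\ldots,t$ (see \cite{Fi}, or the proof of \cite[Lemma 2.2]{Z}). Put $R_i=\frac{t-i}{N-t-i}$ and $P_j(t)=R_0\cdots R_{j-1}$. The operator $K$ that averages over disjoint $t$-sets acts on level $j$ as $(-1)^jP_j(t)$. The operator $I$ that averages over the $r$-subsets of a $t$-set preserves levels, and multiplies squared norms on level $j$ by $P_j(r)/P_j(t)$.

The form $\langle\phi,\psi-K\psi/P_2(t)\rangle$ has multiplier $P_j(t)c_j(t)$ on level $j$, where
\[
c_j(t)=\frac1{P_j(t)}-\frac{(-1)^j}{P_2(t)} .
\]
Thus $c_2(t)=0$ and $c_j(t)\geq0$ for $j\geq3$. Let $B_t$ be the part of this form on the levels $j\geq3$, divided by $c_3(t)$. It is positive semidefinite.

Let $f_r=\mathbf 1_{\hg_r}/\beta_r$ and $f_t=\mathbf 1_{\hg_t}/\beta_t$. Both $If_r$ and $f_t$ have mean $1$ and are supported on $\hg_t$, where $Kf_t=0$. So the whole form equals $1/\beta_t$ on each of the pairs $(f_t,f_t)$ and $(If_r,f_t)$. The averages of $f_t$ and $If_r$ over the sets avoiding $i$ are $1-y_t(i)$ and $1-y_r(i)$. Projecting onto the point indicators, we find that their level-one parts have inner product $\frac{N-1}{NP_1(t)}\langle y_r,y_t\rangle$, and similarly for the other pairs. Subtracting levels $0$ and $1$ gives, with $\kappa=\frac{(N-1)(N-2)}{N(N-4)}$,
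\[
B_t(f_t,f_t)=\kappa(\theta_t-g_t|y_t|^2),\qquad B_t(If_r,f_t)=\kappa(\theta_t-g_t\langle y_r,y_t\rangle).
\]
For $j\geq3$ we have
\[
\frac{c_j(t)}{c_3(t)}=\frac{(R_3\cdots R_{j-1})^{-1}+(-1)^j}{1+R_2}-(-1)^j .
\]
Each $R_i$ is at most $1$ and increases with $t$, so this ratio is non-increasing in $t$. Hence $B_t(If_r,If_r)\leq B_r(f_r,f_r)=\kappa(\theta_r-g_r|y_r|^2)$. Expanding $B_t(f_t-\lambda If_r,f_t-\lambda If_r)\geq0$ now gives \eqref{two}.
\end{proof}

For distant layers we use the following consequence.

\begin{cor}\label{cor-far}
Let $\rho=\sqrt{g_r/g_t}$. For every $z\geq0$,
\[
\frac{\langle y_r,y_t\rangle}{1+2\eta}\geq Z_t-\frac{\rho}{2(1+z)(1-\rho)}\big(Z_r-(1-z^2)Z_t\big).
\]
\end{cor}

\begin{proof}
The right side of \eqref{two} equals $2\lambda g_t(1-\rho)\langle y_r,y_t\rangle-g_t|y_t-\lambda\rho y_r|^2$. Drop the last term and take $1/\lambda=(1+z)\rho$.
\end{proof}

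For consecutive layers we compare $w_t,w_{t+1}$ with two positive test values $W,W'$. Define
\begin{gather}
m=(t-1)W-(t-2)W',\qquad \sigma=(t+1)W'-(t-1)W,\notag\\
A=(t-1)W\,\frac{q-\eta}{q+\eta},\qquad A'=(t-1)W+m,\label{defs}\\
G=m+\frac{2xW}{q+\eta}+\bigg[\frac{x(1-3x-\eta)W^2}{(x-\eta)(q+\eta)}-\frac{\eta(1-2x-2\eta)m^2}{x-\eta}\bigg].\label{defG}
\end{gather}

\begin{lem}\label{lem-step}
Let $\hg_t,\hg_{t+1}$ satisfy the hypotheses of Theorem \ref{thm-two}. Put $\alpha=W/w_t$ and $\alpha'=W'/w_{t+1}$, and suppose that $\alpha\leq\alpha'$. Then the numbers
\begin{equation}\label{defv}
v_i=\frac{x}{L_t}\big(\alpha'\beta_{t+1}(i)-\alpha\beta_t(\bar i)\big)=xWy_t(i)+qW'y_{t+1}(i)+\eta\sigma
\end{equation}
are non-negative and have sum $(1+2\eta)\sigma$. Moreover $\widetilde G=G+(\alpha'-1)A'+(1-\alpha)A$ satisfies
\begin{align}
(1+2\eta)\widetilde G&\leq\sum v_i^2-\frac1N\Big(\sum v_i\Big)^2,\label{step1}\\
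\widetilde G&\leq C\sigma W\max_i y_t(i),\qquad\text{where } C=1+\frac{\eta q}{4(x-\eta)}.\label{step2}
\end{align}
\end{lem}

\begin{proof}
Adding $i$ to the members of $\hg_t(\bar i)$ shows that $\beta_{t+1}(i)\geq\beta_t(\bar i)$, so $v_i\geq0$. The second expression for $v_i$ follows from $\beta_{t+1}(i)=\beta_{t+1}\big(1+\frac{N-t-1}{t+1}y_{t+1}(i)\big)$, and it gives the sum.

Let $\lambda=\frac{xW}{(x-\eta)W'}$, $\mathbf a=\lambda W'y_t$, $\mathbf b=W'y_{t+1}-\mathbf a$ and $d=\frac{\eta(1-\eta)}{xq}$. Multiply \eqref{two} for the layers $t,t+1$ by $W'^2/(g_{t+1}-g_t)$. Since
\[
\eta\widetilde G=\big(2xW-(x-\eta)W'\big)\big(\alpha'+(1-2x-2\eta)W'\big)-xW\big(\alpha+(1-2x)W\big)\frac{q-\eta}{q+\eta},
\]
the result is
\[
\frac{(1+2\eta)x}{(1-\eta)(x-\eta)}\,\widetilde G\leq|\mathbf a|^2-\frac{|\mathbf b|^2}{d}.
\]
The vector $\mathbf c=(1-\eta)\mathbf a+q\mathbf b$ has coordinates $v_i-\eta\sigma$. By Cauchy--Schwarz the right side is at most $|\mathbf c|^2/((1-\eta)^2-dq^2)$. The denominator equals $(1-\eta)(x-\eta)/x$, which proves \eqref{step1}.

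Next let $e=\eta q/(x-\eta)\leq1$. Then $C=1+e/4$ and $dq^2/(1-\eta)^2=e/(1+e)$, so $C^2dq^2/(1-\eta)^2\leq4(C-1)$. This is the discriminant condition for $|\mathbf a|^2-|\mathbf b|^2/d\leq C\langle\mathbf a,\mathbf c\rangle/(1-\eta)$. Finally $\langle y_t,\mathbf c\rangle=\sum y_t(i)v_i\leq(1+2\eta)\sigma\max_iy_t(i)$, and \eqref{step2} follows.
\end{proof}

\begin{lem}\label{lem-pack}
Let $H>0$ and $e\geq0$. If $0\leq v_i\leq H+e$ and $\sum v_i=\sigma$, then for every integer $\ell$,
\[
\sum v_i^2\leq\ell H^2+(\sigma-\ell H)^2+2\sigma e .
\]
\end{lem}

\begin{proof}
Truncating the entries at $H$ lowers the sum of squares by at most $2\sigma e$, and we can restore the sum by adding new entries. So let $e=0$. By convexity the bound holds for $\ell=\lfloor\sigma/H\rfloor$. This $\ell$ minimizes the right side, which changes by $2H((\ell+1)H-\sigma)$ when $\ell$ increases by one.
\end{proof}

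Our test values will be close to values of polynomials. For a polynomial $f(x)$, the limits of $m,\sigma,G$ as $\eta\to0$ are
\[
m_f=f-xf',\qquad \sigma_f=2f+xf',\qquad G_f=m_f+\frac{2xf+(1-3x)f^2}{q}.
\]
We often use the variable $\xi=2-4x$. Coefficients in polynomial lower bounds are rounded down. The sign $>^*$ marks a polynomial whose positivity follows from the next test, which is just the error bound for linear interpolation.

\begin{fact}
Consider an interval whose ends are multiples of $0.05$. If $p''\leq5$ on it, and $p>0.002$ at each multiple of $0.05$ in it, then $p>0$ on the whole interval.
\end{fact}

\section{Conditions guaranteeing fast growth of the diversity}\label{sec-div}

From now on $\hf\subset\binom{[n]}{k}$ is an intersecting family such that
\begin{equation}\label{assume}
\gamma(\hf)\geq\binom{n-3}{k-2}\quad\text{and}\quad\hf\not\subset\hht(X)\ \text{for every $3$-set $X$}.
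\end{equation}
For both theorems it is enough to refute \eqref{assume}. Indeed, a subfamily of $\hht(X)$ satisfies \eqref{main}, with equality exactly when it contains $\widetilde{\hht}(X)$.

Fix $r$ with $\max\{k,4\}\leq r\leq n/3$. For $r\leq t\leq n/2$ let $\hg_t$ be the upper shadow of $\hf$ in layer $t$. It is intersecting, and for every $3$-set $X$ it has a member with at most one point in $X$. Let $w_t$ refer to $\hg_t$ with $N=n$, and put
\[
u_t=\gamma(\hg_t)\Big/\binom{n-3}{t-2}=\min_i\beta_t(\bar i)/L_t .
\]
Theorem \ref{thm-KK}(i), and then Theorem \ref{thm-FK} with $\ha=\hb=\hg_t$, give
\begin{equation}\label{basic}
1\leq u_t\leq w_t\leq3-\frac{2t+2}{n}.
\end{equation}

The following lemma of Frankl and Wang is quoted in \cite[Lemma 2.1]{Z}. We include its short proof.

\begin{lem}\label{lem-ratio}
Let $m\geq a+b$ and $b\geq3$, and let $\ha\subset\binom{[m]}{a}$, $\hb\subset\binom{[m]}{b}$ be cross-intersecting. If $e=\binom ma-|\ha|\leq\binom{m-3}{a}$, then $|\hb|\leq e\binom{m-3}{b-3}\big/\binom{m-3}{a}$.
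\end{lem}

\begin{proof}
We may assume that both families are initial segments. Then $\ha$ contains every set meeting $[3]$, so every member of $\hb$ contains $[3]$. Now count edges in the biregular disjointness graph between the $a$-subsets and the $(b-3)$-subsets of $[4,m]$.
\end{proof}

The next lemma is \cite[Claim 2.1]{Z} without the additional density hypothesis made there. We avoid that hypothesis by returning to layer $r$.

\begin{lem}\label{lem-pair}
Let $r\leq t<n/2$ and $T_t=3\binom{n-5}{t-3}+\binom{n-5}{t-4}$. For every pair $Q=\{i,j\}$, at least one of $\hg_t(\{i\},Q)$ and $\hg_t(\{j\},Q)$ has at most $T_t$ members. Consequently $|\hg_t(\emptyset,Q)|\geq\gamma(\hg_t)-T_t$.
\end{lem}

\begin{proof}
Suppose that this fails for $Q=\{1,2\}$. Theorem \ref{thm-FK} provides a third point, say $3$, such that for $X=[3]$ and $i=1,2$,
\[
|\hg_t(\{i\},X)|<\tbinom{n-6}{t-4},\quad\text{and hence}\quad|\hg_t(\{i,3\},X)|>\tbinom{n-3}{t-2}-\tbinom{n-6}{t-2}.
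\]
Lemma \ref{lem-ratio} gives $|\hg_t(\emptyset,X)|<\binom{n-6}{t-3}$.

Let $D_j=\binom{n-6}{r-j}$. Since $n\geq3r$, we have $2D_4+D_3<D_2$. Put $s_0=|\hg_r(\emptyset,X)|$, and for $i\in X$ put $s_i=|\hg_r(\{i\},X)|$ and $e_i=\binom{n-3}{r-2}-|\hg_r(X\setminus\{i\},X)|$. By Theorem \ref{thm-KK}(i), $s_1,s_2<D_4$ and $s_0<D_3$. From $u_r\geq1$ we get
\begin{equation}\label{def-e}
e_i\leq s_0+s_j+s_l\qquad\text{whenever }\{i,j,l\}=X .
\end{equation}
If $e_i\leq D_2$, then Lemma \ref{lem-ratio} gives $s_i\leq e_iD_4/D_2$ and $s_0\leq e_iD_3/D_2$. Now \eqref{def-e} yields $e_3<D_2$, so $s_3<D_4$, and then $e_1,e_2<D_2$. Summing \eqref{def-e} we obtain $\sum e_i\leq\frac{2D_4+D_3}{D_2}\sum e_i$. Hence all $e_i$ and all $s_i$ vanish. So every member of $\hg_r$ has two points in $X$, a contradiction.
\end{proof}

For the rest of this section $N=n-1$, so $\eta=1/(n-3)$. Given $U,U'>0$, let $m,\sigma,A,A'$ be as in \eqref{defs} with $U,U'$ in place of $W,W'$. Define $G^*$ in the same way from \eqref{defG}, but with the square bracket divided by $1+2\eta$. Put
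\[
H=\frac{x(3-2x+2\eta-U)}{q+\eta},\qquad a=\frac{x(3-2x-\eta)}{1-\eta}.
\]

\begin{lem}\label{lem-grow}
Let $r\leq t\leq(n-3)/2$ and $u_t\geq U$. Suppose that either
\begin{itemize}
\item[\rm(i)] $G^*>\sigma H-\sigma^2/N$, in which case let $K=\sigma$; or
\item[\rm(ii)] $G^*>5H_0^2+(\sigma-5H_0)^2-\sigma^2/N$ for some positive $H_0\geq H$, in which case let $K=2\sigma$.
\end{itemize}
If $A'\geq Ka$ and $A\geq K(a-H)$, then $u_{t+1}>U'$.
\end{lem}

\begin{proof}
Suppose that $u_{t+1}\leq U'$, and choose $i$ with $|\hg_{t+1}(\bar i)|$ minimal. Apply Lemma \ref{lem-step} to $\hg_t(\bar i)$ and $\hg_{t+1}(\bar i)$ on $[n]\setminus\{i\}$, with test values $U/(1+2\eta)$ and $U'/(1+2\eta)$. Then $\alpha\leq1\leq\alpha'$ and $\sum v_j=\sigma$, and \eqref{step1} reads
\begin{equation}\label{grow}
G^*+(\alpha'-1)A'+(1-\alpha)A\leq\sum v_j^2-\sigma^2/N .
\end{equation}
By Lemma \ref{lem-pair} and the choice of $i$, at most $T_{t+1}$ members of $\hg_{t+1}(\bar i)$ contain $j$. Also at least $U\binom{n-3}{t-2}-T_t$ members of $\hg_t(\bar i)$ avoid $j$. Substituting in \eqref{defv},
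\[
v_j\leq\alpha'a-\frac{\alpha x}{q+\eta}\Big(U-\frac{(x-\eta)(3-2x+\eta)}{1-\eta}\Big)=H+(\alpha'-1)a+(1-\alpha)(a-H).
\]
This contradicts \eqref{grow}: use $\sum v_j^2\leq\sigma\max v_j$ in case (i), and Lemma \ref{lem-pack} in case (ii).
\end{proof}

Define
\[
u(x)=0.046+4.816x-4x^2=1.454-0.204\xi-0.25\xi^2 .
\]

\begin{prop}\label{prop-u}
Let $n\geq\max\{16,4k\}$, $r=\lfloor n/4\rfloor$ and $h=\lfloor n/2\rfloor$. Then \eqref{assume} implies that $n\geq24$ and
\[
u_t\geq U_t:=u(x_t)+\eta(2x_t+0.2)\qquad\text{for } r\leq t<h .
\]
\end{prop}

\begin{proof}
We distinguish two cases.

\medskip\noindent{\bf Case 1.} $n\leq23$.

\medskip
Start from $u_r\geq1$ and apply Lemma \ref{lem-grow}(i) with the values below. Each bound holds for all four values of $n$ by direct substitution, and so do the conditions on $A$ and $A'$.
\[
\begin{array}{l|ccc|cccc}
&\multicolumn{3}{c|}{16\leq n\leq19}&\multicolumn{4}{c}{20\leq n\leq23}\\
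t&4&5&6&5&6&7&8\\\hline
U&1&1.5&2&1&1.25&1.5&1.8\\
U'&1.5&2&2.5&1.25&1.5&1.8&2.2\\
G^*\geq&0.9&1.2&0.77&1.15&1.34&1.09&0.15\\
\sigma H-\sigma^2/N\leq&0.73&0.1&0&1.01&1.15&0.93&0
\end{array}
\]
We get $u_7>2.5$ and $u_9>2.2$, respectively. Both contradict \eqref{basic}.

\medskip\noindent{\bf Case 2.} $n\geq24$.

\medskip
Since $x_r\leq(1-\eta)/4$, $u(1/4)=1$ and $u'(1/4)=2.816$, we have $U_r\leq1$. For $r\leq t\leq h-2$ we verify Lemma \ref{lem-grow}(ii) with $U=U_t$ and $U'=U_{t+1}$. Here $5/24\leq x\leq1/2$ and $\eta\leq\min\{1/21,x/5\}$. We have
\[
m=m_u+\eta(5.016-4x-2\eta),\qquad\sigma=\sigma_u+\eta s,\quad s=10.032-14x-4\eta,
\]
and $0<H\leq H_0:=x(3-2x-u)/q$. Also $0<m\leq2.4x$, $\sigma\leq3.13U$, $a\leq2.67x$ and $N-t\geq13$. Hence $A'\geq A\geq\frac{11}{13}(t-1)U\geq2\sigma a$.

Let $\Psi=5H_0^2+(\sigma_u-5H_0)^2$. For $0\leq\xi\leq1.2$,
\begin{align*}
(2+\xi)^2(G_u-\Psi)\geq{}&0.0236+0.4793\xi-0.2985\xi^2-0.8769\xi^3\\
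&+0.5573\xi^4+0.342\xi^5-0.1875\xi^6>^*0 .
\end{align*}
It remains to show that the terms involving $\eta$ are in our favour.

From $1/q\geq4x$ we get $\sigma_u-5H_0\leq1.2x$. From $s\geq2.84$ and $\sigma_u\leq3.36$ we get $\sigma^2/(1+2\eta)\geq\sigma_u^2-0.2\geq6.4\sigma_u-10.44$. Since $s\leq10.04-14x$, the right side of (ii) is at most
\begin{equation}\label{rhsA}
\Psi+\eta\Big(2.4xs+\frac{s^2}{21}-6.4\sigma_u+10.44\Big)\leq\Psi+\eta(14.66-81.75x+78.14x^2).
\end{equation}
For the left side put $M=\frac{xU^2}{(x-\eta)(q+\eta)(1+2\eta)}$ and $M_0=u^2/q$. Then
\[
\frac{G^*-G_u}{\eta}=5.016-4x-2\eta-\frac{2x(u/q-2x-0.2)}{q+\eta}-M_0-\frac{(1-2x-2\eta)m^2}{(1+2\eta)(x-\eta)}-E,
\]
where $E=(M-M_0)(3x+\eta-1)/\eta$. The function $2x(u/q-2x-0.2)/q+M_0$ is convex on $[0.2,0.5]$, and its values at the ends show that it is at most $21.71x-3.2$. The term with $m^2$ is at most $7.2x(1-2x)$. Together with \eqref{rhsA}, this reduces (ii) to
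\begin{equation}\label{needA}
E\leq-6.54+48.84x-63.74x^2 .
\end{equation}
The right side is positive on $[0.2,0.5]$ and exceeds $1.9$ on $[0.31,0.5]$.

Note that $1+\eta\leq(U/u)^2\leq1+2\eta$. If $3x+\eta\leq1$, then $M/M_0\geq\frac{(1+3\eta)(1+\eta)}{(1+1.5\eta)(1+2\eta)}\geq1$, so $E\leq0$. Otherwise $x>20/63$ and
\[
E\leq M_0\,\frac{(1-2x+\eta)(3x+\eta-1)}{(x-\eta)q}\leq\frac{4.23}{0.184}\cdot\frac{(1+5\eta)^2}{24}<1.5 .
\]
This proves \eqref{needA}.
\end{proof}

\section{Conditions guaranteeing small density}\label{sec-dens}

In this section and the next, $N=n\geq24$, $r=\lfloor n/4\rfloor\geq k$ and $h=\lfloor n/2\rfloor$. Thus $\eta=1/(n-2)\leq1/22$, and $0.2\leq x_t\leq0.5$ for $r\leq t\leq h$. Define
\[
w(x)=2+0.0625\xi-0.44\xi^2-0.1025\xi^3,\qquad W_t=w(x_t)+\eta(1-4x_t),\qquad\alpha_t=W_t/w_t .
\]

\begin{prop}\label{prop-w}
Under \eqref{assume} we have $\alpha_r>\alpha_{r+1}>\dots>\alpha_h\geq1$.
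\end{prop}

\begin{proof}
For even $n$ we have $W_h=2-\eta\geq2-2/n$. For odd $n$ we have $W_h\geq2-\eta+2\eta^2\geq2-1/n$. So $\alpha_h\geq1$ by \eqref{basic}.

Let $r\leq t<h$, and take $W=W_t$, $W'=W_{t+1}$ in \eqref{defs} and \eqref{defG}. In the present variables Proposition \ref{prop-u} gives $u_t\geq u+\eta(xu'+2x+0.2)\geq u+\eta(1.6-0.3\xi)$. Hence
\[
W-u_t\leq H:=w-u-1.3\eta(2-\xi).
\]
Direct expansion gives, with $\sigma_1=-8.02+9.34\xi+3.69\xi^2$,
\begin{align}
m&=m_w+\eta(4.27+4.22\xi)-\eta^2(14.32+3.28\xi)+6.56\eta^3,\notag\\
\sigma&=\sigma_w+\eta\sigma_1-\eta^2(18.8+11.48\xi)+13.12\eta^3,\label{sigma}
\end{align}
where
\[
m_w=2.125-1.76\xi-0.175\xi^2+0.205\xi^3,\qquad\sigma_w=3.875+1.9475\xi-1.145\xi^2-0.5125\xi^3 .
\]
As $0\leq\xi\leq1.2$, it follows that
\begin{equation}\label{ranges}
1.5\leq W^2\leq4.01,\qquad0.36\leq H\leq0.62,\qquad0<\sigma\leq4.6,\qquad0<m\leq2.125-2.95\tau,
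\end{equation}
where $\tau=1-2x-2\eta\geq0$. In particular $\tau m^2\leq0.5$.

\begin{claim}\label{claim-w}
$G>C\sigma H$.
\end{claim}

\begin{proof}
We have $(q+\eta)(G-C\sigma H)=P+\eta S/(x-\eta)$, where
\begin{align*}
P&=2xW+(1-3x-\eta)W^2+(q+\eta)(m-\sigma H),\\
S&=(1-3x-\eta)W^2-(q+\eta)(\tau m^2+q\sigma H/4).
\end{align*}
Write $P=P_0(\xi)+\eta P_1(\xi)+\eta^2P_2(\xi,\eta)$. Then
\begin{align*}
4P_0\geq{}&0.0185+0.0472\xi-0.1441\xi^2-0.0866\xi^3\\
&+0.2429\xi^4+0.0511\xi^5-0.0703\xi^6-0.0211\xi^7>^*0,\\
P_1\geq{}&6.371-2.221\xi-1.121\xi^2+0.291\xi^3+0.727\xi^4\geq6.37-2.64\xi .
\end{align*}
Similarly write $m-\sigma H=\Lambda_0+\eta\Lambda_1+\eta^2\Lambda_2$. Using $\sigma\leq\sigma_w+\eta\sigma_1$ in the second line, we have
\begin{align*}
\Lambda_1&\geq18.72+1.28\xi-11.54\xi^2+0.12\xi^3+2.32\xi^4+0.37\xi^5\geq18.7-8\xi,\\
\Lambda_2&\geq-14.32-3.28\xi+1.3(2-\xi)\sigma_1\geq-35.2+21.4\xi .
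\end{align*}
Therefore
\begin{align*}
P_2&=(1-\xi)^2(1-3x-\eta)+2(1-\xi)w+\Lambda_1+(q+\eta)\Lambda_2\\
&\geq-0.55+3.04(1-\xi)+18.7-8\xi+(0.55+0.25\xi)(21.4\xi-35.2)>-1.3 .
\end{align*}
So $P>\eta(6.3-3\xi)=\eta(12x+0.3)$. By \eqref{ranges} it now suffices that
\[
(12x+0.3)(x-\eta)+(1-3x-\eta)V-(q+\eta)(0.5+0.72q)\geq0\quad\text{for }V\in\{1.5,\,4.01\}.
\]
The left side decreases with $\eta$. At $\eta=1/22$ it is at least $11.28x^2-2.78x+0.14$ and $11.28x^2-10.31x+2.53$, respectively. Both are positive for $x\geq0.2$.
\end{proof}

Suppose that $\alpha_{t+1}\geq1$ but $\alpha_t\leq\alpha_{t+1}$. We have $Wy_t(i)\leq W-\alpha_tu_t\leq H+(1-\alpha_t)(W-H)$. So \eqref{step2} and Claim \ref{claim-w} give
\[
(\alpha_{t+1}-1)A'+(1-\alpha_t)A<(1-\alpha_t)C\sigma(W-H).
\]
If $\alpha_t\geq1$, this contradicts $A'\geq A$. If $\alpha_t<1$, it contradicts $A\geq\frac{55}{13}W>4W\geq C\sigma(W-H)$, which follows from $t\geq6$, $n-t\geq13$, $C\leq1.05$ and \eqref{ranges}. The proposition follows by downward induction.
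\end{proof}

\section{The proof of Theorem \ref{thm-main1}}\label{sec-proof}

First let $n\leq15$, so $k\leq3$. An intersecting graph is a star or a triangle, so we may assume $k=3$. Then \eqref{assume} gives $\gamma(\hf)\geq n-3\geq9$.

Suppose that a pair, say $Q=\{1,2\}$, meets all members. Then $\hf(\{1\},Q)$ and $\hf(\{2\},Q)$ are cross-intersecting graphs with at least $n-3$ edges each. Neither has two disjoint edges, so they are the same full star, and $\hf\subset\hht(X)$ for some $X$. If no pair meets all members, then the largest number $d$ of members through a pair is at most $3$. Let $\{1,2\}$ attain it. If $d=3$ then $|\hf(\bar1)|\leq6+1$, and if $d=2$ then $|\hf(\bar1)|\leq4+2$, where we count the members with and without $2$ separately. If $d=1$ then $|\hf|\leq7$. Each case contradicts \eqref{assume}.

By Proposition \ref{prop-u} we may now assume that $n\geq24$. By Proposition \ref{prop-w} the family $\hg_r$ is small, while its diversity is large. Hence all coordinates of $y_r$ are small. We show that this forces the later shadows to grow faster than Proposition \ref{prop-w} allows.

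\medskip\noindent{\bf The first layer.}
Write $x_r=\frac14-\delta$, so that $\eta/2\leq\delta\leq0.05$. In the variable $z=x-\frac14$,
\[
w=1.52+4.5z-11.96z^2+6.56z^3 .
\]
Hence $w_r\leq W_r\leq1.52-4.5\delta$, and
\begin{equation}\label{eps}
\varepsilon:=\frac1{w_r}-\frac{25}{38}-1.94\delta\geq\frac1{w_r}-\frac1{W_r}\geq0 .
\end{equation}
Put $Y_*=13/38$ and $Z_*=88/57$. Since $u_r\geq1$,
\[
0\leq\max_iy_r(i)\leq Y:=1-1/w_r=Y_*-1.94\delta-\varepsilon .
\]
Also $Z_r=Z_*+(\varepsilon+\nu)/(\frac34+\delta+\eta)$, where $\nu=(3.94-Z_*)\delta-Z_*\eta\geq-0.346\eta$. The denominator lies in $[0.75,0.85]$, so
\begin{equation}\label{Zr}
1.52\leq Z_r\leq Z_*+3.2\delta-2\eta+\tfrac43\varepsilon .
\end{equation}

\medskip\noindent{\bf A weighted sum.}
Let $j$ be the first layer with $x_j\geq0.3$. Then $x_j\leq0.34$: this is clear for $n\geq27$, and $x_j\leq1/3$ for $n=24,25,26$. For $j\leq t\leq h$ we have $0.05\leq z\leq0.25$. With $\rho=\sqrt{g_r/g_t}$ define
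\[
b_t=\frac{\rho}{2(1+z)(1-\rho)},\qquad E_t(s)=\frac{1+(1-2x)s}{q+\eta},\qquad
J_t(s)=E_t(s)-b_t\big(sZ_r-(1-z^2)E_t(s)\big).
\]
Corollary \ref{cor-far} says that $w_t\langle y_r,y_t\rangle\geq(1+2\eta)J_t(w_t)$. Take the inner product of $y_r$ with the non-negative vector \eqref{defv}, formed with $\alpha=\alpha'=1$. This gives
\[
xJ_t(w_t)+qJ_{t+1}(w_{t+1})\leq Y\big((t+1)w_{t+1}-(t-1)w_t\big).
\]
Hence $\Phi(w_j,\ldots,w_h)\leq0$, where $\Phi$ is the affine function
\[
\Phi(s_j,\ldots,s_h)=\sum_{t=j}^{h-1}t(t+1)\Big[x_tJ_t(s_t)+(1-x_t)J_{t+1}(s_{t+1})-Y\big((t+1)s_{t+1}-(t-1)s_t\big)\Big].
\]

\begin{claim}\label{claim-slope}
The slope of each $J_t$ is at most $-0.343$.
\end{claim}

\begin{proof}
By \eqref{Zr} it suffices that
\begin{equation}\label{slope}
\rho\Big(\frac{0.76q}{1+z}+\frac{(1+z)(1-2x)}2+0.343q\Big)\geq1-2x+0.343q .
\end{equation}
The bracket is at least $1.075-2.4z$, and the right side is at most $0.758-2.343z$. As $n\leq4r+3$, $t\leq2r+1$ and $r\geq6$, we have $\rho^2\geq\frac{r-2}{3r+2}\cdot\frac{2r}{2r-1}\cdot\frac qx\geq0.218\,q/x$. Finally,
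\[
0.218q(1.075-2.4z)^2-x(0.758-2.343z)^2\geq0.0453-0.7822z+4.246z^2-6.746z^3 .
\]
The minimum of this cubic on $[0,0.25]$, attained near $z=0.137$, exceeds $0.0004$.
\end{proof}

If $J_t$ has slope $-a_t$, then for $j<t<h$ the coefficient of $s_t$ in $\Phi$ is $t(t-1)(Y-(n+1)\eta a_t)$. This is negative, and so is the coefficient of $s_h$. The coefficient of $s_j$ is at most $(j+1)j(j-1)Y$. By Proposition \ref{prop-w} and \eqref{eps}, we have $w_t\leq W_t$ for all $t$, and $W_j-w_j\leq W_j(1-1/\alpha_r)\leq W_jw_r\varepsilon$. Moreover $Yw_r=w_r-1\leq0.52-2.25\eta$ and $W_j\leq w(0.34)<1.833$. Therefore
\begin{equation}\label{upper}
\eta^3\Phi(W_j,\ldots,W_h)\leq0.34(0.34+\eta)(0.34+2\eta)\cdot1.833(0.52-2.25\eta)\,\varepsilon\leq0.0433\,\varepsilon,
\end{equation}
since the middle expression increases with $\eta$ up to $1/22$.

For the opposite estimate define
\begin{equation}\label{limit}
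\Gamma=0.19-0.21z,\qquad E=\frac{1+(1-2x)w}{q},\qquad B=\frac{wZ_*-(1-z^2)E}{z}.
\end{equation}

\begin{claim}\label{claim-J}
For $j\leq t\leq h$,
\[
J_t(W_t)>Y_*\sigma_w(x)-6.7\delta-\frac{0.42(1-3.5\eta)}{z+\eta/2}\,\varepsilon .
\]
\end{claim}

\begin{proof}
Let $p_r=x_r-\eta$ and $q_r=1-x_r$. Then $p_r\leq(1-6\eta)/4$, $p_rq_r\leq\frac3{16}(1-\frac{16}3\eta)$ and $x-\eta\leq x(1-2\eta)$. Since $\sqrt{3xq}\leq1.8q$, we get
\[
\frac\rho{1-\rho}=\frac{\sqrt{p_rq_r(x-\eta)q}+p_rq}{(1-\eta)(z+\delta)}\leq\frac{1-4.5\eta}{1-\eta}\cdot\frac{\sqrt{3xq}+q}{4(z+\delta)} .
\]
Moreover $\sqrt{3xq}+q\leq0.455+1.68xq+q=8(1+z)\Gamma$. Thus
\begin{equation}\label{bt}
b_t\leq(1-3.5\eta)\Gamma/(z+\delta).
\end{equation}

We need some facts about functions of $z\in[0.05,0.25]$. The polynomial $qB$ is at least
\[
3.653-4.056z-1.93z^2-11.988z^3+27.2z^4-13.12z^5,
\]
which is concave. Its values at the ends give $B\geq4.8$. The tangents to $w$ at $z=0$ and $z=0.1$ give $3.2w-B\leq15.7z$ and $\Gamma w\leq0.315$. Expanding,
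\begin{align}
q(E-\Gamma B-Y_*\sigma_w)\geq{}&-0.0029+0.2433z-1.8801z^2+5.9734z^3\notag\\
&-9.5844z^4+8.2048z^5-2.7552z^6>^*0 .\label{mainpoly}
\end{align}
Finally $w(4+\xi^2)/8\geq0.995$, which implies $E/q\leq2w+0.02$. Hence $K:=(E+4z(1-2x))/q$ satisfies $K\leq\min\{4.25,\ 2w+6z\}$.

Since $W_t=w-4z\eta$, we have $E_t(W_t)\geq E-K\eta$. Together with \eqref{Zr} this yields
\[
W_tZ_r-(1-z^2)E_t(W_t)\leq zB+3.2w\delta+\tfrac43w\varepsilon\leq(z+\delta)(B+15.7\delta)+\tfrac43w\varepsilon .
\]
Now use \eqref{bt}, $\Gamma B\geq0.66$ and $\Gamma\leq0.1795$. We obtain
\[
J_t(W_t)\geq E-\Gamma B-1.94\eta-2.82\delta-\frac{0.42(1-3.5\eta)}{z+\delta}\,\varepsilon .
\]
The claim follows from \eqref{mainpoly} and $\eta\leq2\delta$.
\end{proof}

Let $j\leq t<h$, $s=x+\eta$ and $\sigma=(t+1)W_{t+1}-(t-1)W_t$. Here $4\eta\leq\xi\leq0.8$, and \eqref{sigma} gives
\begin{align*}
x\sigma_w(x)+q\sigma_w(s)-\sigma={}&\eta(4.125-6.7075\xi+1.675\xi^2+1.5375\xi^3)\\
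&+\eta^2(9.64-5.4\xi-6.15\xi^2)+\eta^3(3.28+8.2\xi)\geq0,\\
\sigma-\sigma_w(s)={}&\eta(-0.23+0.18\xi-2.46\xi^2)+\eta^2(13.12\xi-0.48)-19.68\eta^3\geq-1.7\eta .
\end{align*}
In particular $\sigma\geq3.79$, so $1.94\delta\sigma\geq6.7\delta$. Since $x\leq q$ and $(z+\eta)^2\geq0.2\eta$, we also have
\[
\frac{x}{z+\eta/2}+\frac{q}{z+3\eta/2}\leq\frac1{(1-1.25\eta)(s-\frac14)} .
\]
By Claim \ref{claim-J}, the square bracket with index $t$ in $\Phi(W_j,\ldots,W_h)$ is therefore strictly larger than $\varepsilon D$, where $D=\sigma-0.42(1-2.25\eta)/(s-\frac14)$.

For $0.3\leq s\leq0.5$ we have $3.79/s-1.7\geq\max\{0,\,8.4(1/s-2.25)\}$. It follows that
\[
\eta^2t(t+1)D=s^2\Big(1+\frac\eta s\Big)D\geq\varphi(s):=s^2\Big(\sigma_w(s)-\frac{0.42}{s-\frac14}\Big),
\]
where $\sigma_w(s)=-0.91+35.13s-67.52s^2+32.8s^3$. The function $\varphi$ is concave on $[0.3,0.53]$, because $(s^2\sigma_w)''$ is less than $7$ there and is negative for $s\geq0.4$. It is positive on $[0.35,0.53]$. Since $x_h+\eta/2\geq1/2$, the midpoint rule gives
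\[
\eta\sum_{t=j}^{h-1}\varphi(x_t+\eta)\geq\int_{x_j+\eta/2}^{1/2}\varphi\geq\min\bigg\{\int_{0.3}^{1/2}\varphi,\ \int_{0.37}^{1/2}\varphi\bigg\}.
\]
The first integral is at least $0.14028-0.42(0.13+\frac1{16}\ln5)>0.0434$, and the second exceeds $0.048$. Thus $\eta^3\Phi(W_j,\ldots,W_h)>0.0434\,\varepsilon$. This contradicts \eqref{upper} and proves Theorem \ref{thm-main1}.\qed

\section{Going below $4k$}

For large $n$ we can ignore terms of order $\eta$, and we can use Lemma \ref{lem-pack} for the whole shadows too.

\begin{proof}[Proof of Theorem \ref{thm-main2}]
Assume \eqref{assume}. Let $a_0=0.2513>1/3.98$, $r=\lfloor a_0n\rfloor\geq k$ and $h=\lfloor(n-1)/2\rfloor$. All implied constants below are absolute. We repeat the three steps with
\[
u=1.449-0.207\xi-0.246\xi^2,\qquad w=2+0.064\xi-0.436\xi^2-0.18\xi^3+0.057\xi^4,
\]
and with test values $U_t=u(x_t)$ and $W_t=w(x_t)$. For large $n$ we have $0\leq\xi\leq1$. The quantities $m,\sigma,G,G^*$ differ from their limits by $O(\eta)$. Also $m>0$, so $A'\geq A$, and $A\to\infty$ uniformly in $t$.

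\medskip\noindent{\bf The diversity.}
With $H_0=x(3-2x-u)/q$,
\begin{align*}
(2+\xi)^2\big(G_u-5H_0^2-(\sigma_u-5H_0)^2\big)\geq{}&0.0205+0.4528\xi-0.454\xi^2-0.7487\xi^3\\
&+0.6403\xi^4+0.2794\xi^5-0.1816\xi^6>^*0 .
\end{align*}
Since $u(a_0)<1$, Lemma \ref{lem-grow}(ii), applied with $H_0+O(\eta)$, gives $u_t\geq u(x_t)-O(\eta)$ for $r\leq t\leq h$.

\medskip\noindent{\bf The density.}
With $H=w-u$,
\begin{align*}
(2+\xi)\big(G_w-7H^2-(\sigma_w-7H)^2\big)\geq{}&0.0051+0.0752\xi-0.8878\xi^2+2.5226\xi^3\\
&-0.8829\xi^4-0.9977\xi^5-0.0524\xi^6\\
&+0.246\xi^7+0.0126\xi^8-0.0163\xi^9>^*0 .
\end{align*}
By \eqref{basic}, $w_h\leq2\leq W_h$. Suppose that $\alpha_{t+1}\geq\max\{1,\alpha_t\}$. Then the numbers \eqref{defv} are at most $H+O(\eta)+2\max\{0,1-\alpha_t\}$, while $\widetilde G\geq G+A\max\{0,1-\alpha_t\}$. For large $n$, Lemma \ref{lem-pack} with $\ell=7$ now contradicts \eqref{step1}. So again $\alpha_r>\dots>\alpha_h\geq1$.

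\medskip\noindent{\bf The weighted sum.}
Put $z=x-a_0$, $\varepsilon=1/w_r-1/W_r\in[0,1]$ and
\[
Y_*=1-\frac1{w(a_0)}=0.33810\ldots,\qquad Z_*=\frac{1/w(a_0)+1-2a_0}{1-a_0}=1.54841\ldots .
\]
Then $Y=Y_*-\varepsilon+O(\eta)$ and $Z_r=Z_*+\varepsilon/(1-a_0)+O(\eta)$. Define $j$, $b_t$, $J_t$, $\Phi$ and the functions \eqref{limit} as before, with these new values.

Inequality \eqref{slope} still holds. Indeed, its bracket changes by less than $0.002$, while now $\rho^2\geq0.33\,q/x$. As in \eqref{upper},
\[
\eta^3\Phi(W_j,\ldots,W_h)\leq0.3^3\,w(0.3)(w(a_0)-1)\varepsilon+O(\eta)\leq0.024\,\varepsilon+O(\eta).
\]
On the other hand, $\sqrt{a_0(1-a_0)xq}\leq0.1128+0.42xq\leq2(1+z)\Gamma-a_0q$, so $b_t\leq\Gamma/z+O(\eta)$. For $0\leq z\leq0.25$ we have $B>0$, $\Gamma w\leq0.314<0.42(1-a_0)$ and
\begin{align*}
q(E-\Gamma B-Y_*\sigma_w)\geq{}&0.0135-0.1718z+0.4677z^2+3.927z^3\\
&-15.034z^4+3.236z^5+8.327z^6-6.129z^7>^*0 .
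\end{align*}
Hence, for an absolute constant $\mu>0$,
\[
\eta^3\Phi(W_j,\ldots,W_h)\geq\mu+\varepsilon\int_{0.3}^{1/2}x^2\Big(\sigma_w-\frac{0.42}{x-a_0}\Big)dx-O(\eta).
\]
The integral exceeds $0.14-0.1=0.04$. For large $n$ the two estimates are incompatible.
\end{proof}

\section{Concluding remarks}\label{sec-end}

For large $n$, the smallest constant $c$ such that $n\geq ck$ implies \eqref{main} is now known to lie between $2+\sqrt3=3.732\ldots$ and $3.98$. The counterexamples suggest the following statement, which we could not prove.

\begin{conj}
Inequality \eqref{main} holds for every intersecting $\hf\subset\binom{[n]}{k}$ with $n\geq(2+\sqrt3)k$.
\end{conj}

The constant comes from the construction in \cite{Huang}. Take all $k$-sets containing one of the ten triples
\[
123,\ 234,\ 345,\ 145,\ 125,\ 136,\ 146,\ 246,\ 256,\ 356 .
\]
Each point of $[6]$ is avoided by $5\binom{n-6}{k-3}+5\binom{n-6}{k-4}+\binom{n-6}{k-5}$ of these sets. This exceeds $\binom{n-3}{k-2}$ exactly when $2(n-5)(k-2)>(n-k-2)(n-k-3)$.

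The indicator of this family has components on levels four and five. On these levels the comparison of the ratios $c_j/c_3$ in the proof of Theorem \ref{thm-two} is strict. A proof of the conjecture along the present lines would therefore need lower bounds on those components.

\end{document}
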